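\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fX}{\mathfrak X}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\Ac}{\mathbb A_{\mathrm{crys}}}
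\newcommand{\Bc}{\mathbb B_{\mathrm{crys}}}
\newcommand{\Bd}{\mathbb B_{\mathrm{dR}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Syn}{\mathbf{Syn}}
\newcommand{\bS}{\mathbf S}
\newcommand{\rH}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\ket}{\mathrm{ket}}
\newcommand{\pket}{\mathrm{pket}}
\newcommand{\Kb}{\overline K}
\newcommand{\um}{\underline m}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Sym}{Sym}

\title[Syntomic comparison morphisms with coefficients]{Syntomic comparison morphisms with coefficients by Teichm\"uller evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the comparison theorem of Andreatta, Bertolini, Seveso and Venerucci. For a $p$-adic local system associated to a filtered Frobenius log-crystal on a semistable formal scheme with a horizontal divisor, that theorem provides morphisms from syntomic to \'etale cohomology, with and without support, and asserts their compatibility with Hochschild--Serre and Gysin morphisms. We obtain these morphisms from one map of cochain complexes: discard the forms of positive degree and substitute Teichm\"uller lifts for the coordinates. The case with support follows by restricting this map. The Hochschild--Serre compatibility becomes a cocycle computation, and the Gysin compatibility reduces to evaluating one logarithm.
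\end{abstract}

\maketitle
\tableofcontents

\section{The geometric setup}

\subsection{Notation}\label{sub:not}
Fix an odd prime $p$ and a finite extension $K/\Q_p$, with residue field $k$, maximal unramified subfield $K_0$ and Galois group $G_K=\mathrm{Gal}(\Kb/K)$. For a map of complexes $f\colon A\to B$, the fibre $[A\to B]$ has terms $A^i\oplus B^{i-1}$ and differential $d(a,b)=(da,-f(a)-db)$. A cosimplicial de Rham complex is totalised with $d=\nabla+(-1)^q\delta$ on $q$-forms, where $\delta$ is the alternating sum of the cofaces.

\'Etale cohomology with $\Z_p$-coefficients is defined by the derived inverse limit of the complexes modulo $p^n$. For a proper space it is the usual inverse limit, by finiteness.

\subsection{Setting}
As in \cite[\S1]{ABSV}, let $(\cX,\cD)$ be a strict semistable pair of formal schemes over $\cO_K$. We take $\cX$ quasi-compact and separated; properness is needed only in \S\ref{sec:HS}. The log-structure $\cM$ on $\cX$ is that of $\cX_k\cup\cD$. The generic fibre $X$ has the log-structure of $D=\bigcup_j D_j$, and $U=X\setminus D$. The stratum $X_J^\partial=\bigcap_{j\in J}D_j$ has the log-structure pulled back from $X$.

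We use the Kummer \'etale and pro-Kummer \'etale sites of \cite{DLLZa}. If a sheaf $\mathcal H$ is defined functorially on $X$ and on its strata, we write $\mathcal H^c$ for the complex of direct images
\[
\mathcal H\longrightarrow\bigoplus_{|J|=1}\mathcal H_{X_J^\partial}\longrightarrow\bigoplus_{|J|=2}\mathcal H_{X_J^\partial}\longrightarrow\cdots .
\]
Let $\cL$ be a $\Z_p$-local system on $X_\ket$, with completion $\hL$ on $X_\pket$. The cohomology of $\cL/p^n$ on either site is its \'etale cohomology on $U$ \cite[Cor.~4.6.7, Prop.~5.1.7]{DLLZa}. The cohomology of $(\cL/p^n)^c$ is its cohomology with compact support \cite[Lemma 2.1.5, Def.~2.3.2]{LLZ}.

\begin{remark}
The result we reprove consists of Theorem~2 (\S10), Proposition~12.1 and Theorem~4 (\S13) of \cite{ABSV}. These are Theorems \ref{thm:comp}, \ref{thm:HS} and \ref{thm:Gys} below. We take the definitions from that paper and none of its proofs. We do not revisit its other results, such as those on Hyodo--Kato cohomology, duality, or bijectivity in degree zero. The following steps of the original argument are no longer needed.
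\begin{itemize}
\item[i.] The resolutions of $\Bc$ by de Rham complexes, on $X$ and on all strata, and the gluing of the resulting local morphisms in the derived category \cite[\S7, \S9]{ABSV}.
\item[ii.] The two auxiliary complexes with support, and their comparison by Koszul complexes, nilpotent residues and a contraction property of Frobenius \cite[\S6.1, \S6.5]{ABSV}.
\item[iii.] The computation of the geometric cohomology of $\hL\otimes\Bc$ \cite[\S10]{ABSV}.
\item[iv.] The residue computation for relative period sheaves of \cite[Prop.~4.3.17]{LLZ}, and its crystalline analogue \cite[\S13]{ABSV}.
\end{itemize}
\end{remark}

\section{The syntomic complex}\label{sec:syn}

Let $\bE=(\cE,\Fil^\bullet\cE,\nabla,\fE,\Phi)$ be a filtered Frobenius log-crystal. Here $\fE$ is a finite locally free crystal on $\cX\otimes\mathbb F_p$ relative to $\cO_{K_0}$ with the trivial log-structure, and $\Phi\colon\varphi^*\fE\to\fE$ is a morphism. The pair $(\cE,\nabla)$ is the generic fibre of the value of $\fE$ on $\cX$. The filtration is a finite filtration by subbundles with Griffiths transversality. We use $\Phi$ only after inverting $p$, so isocrystals are included. We never invert $\Phi$, so the constructions also apply to the twist $\bE(-D)$ by the ideal of $\cD$.

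An \emph{embedding system} is a simplicial exact closed immersion of the \v Cech nerve of a finite affine cover of $\cX$ into affine, formally log-smooth formal $\cO_{K_0}$-schemes with compatible Frobenius lifts. It gives total complexes and restriction maps
\[
C_\an(\bE)\xrightarrow{\ \tau\ }C(\bE)\xrightarrow{\ \gamma\ }\dR(\bE).
\]
These are the logarithmic de Rham complexes of, in order: the convergent isocrystal of $\fE$ on the tubes; $\fE[p^{-1}]$ on the $p$-adic divided power envelopes; and $\cE$ on the cover of $X$. The last one is filtered by $\Fil^{r-q}\cE\otimes\Omega^{\log,q}_X$. A morphism of embedding systems induces quasi-isomorphisms on all three complexes; see \cite[Thm.~6.4]{Kato}, \cite[\S2]{HK} and \cite[\S2.2]{Shiho}. We are therefore free to choose the system.

\begin{definition}
For $r\in\Z$ set
\[
\Syn(\bE,r)=\Bigl[C_\an\xrightarrow{(1-\Phi/p^r,\ \gamma\tau)}C_\an\oplus\dR/\Fil^r\Bigr],
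\qquad
\Syn^c(\bE,r)=\Syn(\bE(-D),r).
\]
Replacing $C_\an$ by $C$ defines $\Syn_\crys(\bE,r)$, and $\tau$ maps the former complex to the latter.
\end{definition}

\section{Explicit complexes}

\subsection{Toric embeddings}
A \emph{toric embedding} of an affine open $\cY\subset\cX$ is a chart $Q\to\cM(\cY)$, with $Q\cong\N^a\oplus\Z^b$, such that $\cO_{K_0}\{Q\}\to\cO(\cY)$ is onto. We write monoids multiplicatively and lift Frobenius by $x\mapsto x^p$ for $x\in Q$. Let $Y$ be the generic fibre of $\cY$, let $A$ be the $p$-adic divided power envelope, and put $E=\fE(A)[p^{-1}]$.

The de Rham complex of $E$ is $E\otimes_\Z\bigwedge^\bullet Q^{\rm gp}$. With $x_j$ the standard generators of $Q$, write $\nabla=\sum_j\nabla_j\dlog x_j$. The $\nabla_j$ commute, and for a multi-index $\um$ we put $\nabla^{\um}=\prod_j\nabla_j^{m_j}$. Imitating Breuil's filtration for a point \cite{Breuil}, set
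\begin{equation}\label{eq:fil}
\Fil^rE=\bigl\{e\in E:\ \gamma(\nabla^{\um}e)\in\Fil^{r-|\um|}\cE(Y)\text{ for all }\um\bigr\}.
\end{equation}
This filtration is Griffiths transversal. By the Leibniz rule it consists of $A$-submodules, and multiplication by $\ker(A\to\cO(\cY))$ raises it by one. It is functorial in the toric embedding, since the chain rule for a map of monoids has constant coefficients. We filter the de Rham complex by $\Fil^{r-q}E\otimes\bigwedge^qQ^{\rm gp}$.

\begin{lemma}\label{lem:fil}
Modulo $\Fil^r$, the map $\gamma$ is a quasi-isomorphism from the de Rham complex of $E$ to that of $\cE(Y)$.
\end{lemma}

\begin{proof}
Let $J$ be the kernel of $\cO_{K_0}\{Q\}[p^{-1}]\to\cO(Y)$, and let $\widehat A$ be the $J$-adic completion of the source. The divided power algebra has bounded image modulo each $J^n$, so $A$ maps to $\widehat A$. Filter $\widehat E=E\otimes_A\widehat A$ by the rule \eqref{eq:fil}. Then $\Fil^r\widehat E$ contains $J^n\widehat E$ for large $n$, and its inverse image in $E$ is $\Fil^rE$. As $E\to\widehat E/J^n\widehat E$ is onto, we may replace $E$ by $\widehat E$.

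Since $Y$ is log-smooth over $K_0$, its formal neighbourhood retracts onto it as a log space. Hence $\widehat A\cong\prod_n\Sym^nN$, where $N=J/J^2$ is projective over $\cO(Y)$ and the log-structure is pulled back from $Y$. An integrable connection on a formal polydisc in characteristic zero is constant. So $\widehat E$ is the pull-back of $(\cE,\nabla)$ by the retraction. We claim that
\[
\Fil^r\widehat E=\prod_n\Fil^{r-n}\cE(Y)\otimes\Sym^nN .
\]
The right side is Griffiths transversal and $\gamma$ maps it to $\Fil^r\cE(Y)$, so it lies in the left side. Conversely, apply $n$ derivations along the fibres to an element of the left side, and then apply $\gamma$. This shows that its $n$-th coefficient lies in $\Fil^{r-n}\cE(Y)$.

Give $N$ and $dN$ weight one. Contraction $\iota$ with the Euler vector field of the fibres preserves the filtration of the de Rham complex. The operator $\nabla\iota+\iota\nabla$ is multiplication by $n$ in weight $n$. So the part of positive weight is acyclic modulo $\Fil^r$, and $\gamma$ is the projection onto weight zero.
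\end{proof}

\subsection{\v Cech covers}\label{sec:cech}
Let $\Lambda$ be the set of irreducible components of $\cX_k\cup\cD$. Choose a finite affine cover $\{\cX_\beta\}$ and toric embeddings
\[
a_\beta\colon P=\N^\Lambda\oplus\Z^b\longrightarrow\cM(\cX_\beta),
\]
where the generator $x_\lambda$ goes to an equation of $\lambda\in\Lambda$. They exist because $\cO_\cX$ is locally topologically generated by units: near any point, $f$ or $1+f$ is invertible. As in \cite{BMS}, we allow redundant coordinates.

Let $\cX^{[n]}=\coprod\cX_{\beta_0}\cap\dots\cap\cX_{\beta_n}$ be the \v Cech nerve. It is essential to take \emph{all} tuples, repetitions included. Put
\[
P_n=\bigl\{(m_0,\dots,m_n)\in(P^{\rm gp})^{n+1}:\ m_0\cdots m_n\in P\bigr\}\cong P\oplus(P^{\rm gp})^n .
\]
Each ratio $a_\beta(m)/a_{\beta'}(m)$ is a unit, and $\cX$ is separated. Hence $(m_i)\mapsto\prod_ia_{\beta_i}(m_i)$ is a toric embedding of each intersection in $\cX^{[n]}$. The cosimplicial monoid $P_\bullet$ thus defines an embedding system, which we call \emph{toric}. We write $A_n$ and $E_n$ for its rings and modules, summed over the tuples.

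With this system $C=C(\bE)$ is filtered, and Lemma \ref{lem:fil} gives $C/\Fil^r\simeq\dR/\Fil^r$. Therefore the inclusion
\begin{equation}\label{eq:S}
\bS(\bE,r):=\bigl[\Fil^rC\xrightarrow{1-\Phi/p^r}C\bigr]\longrightarrow\Syn_\crys(\bE,r)
\end{equation}
is a quasi-isomorphism.

Let $f$ be a morphism of pairs with target $(\cX,\cD)$. The pull-back of each coordinate is locally a unit times a fixed monomial in the equations of the source. Adding these units to the coordinates of the source, we extend $f$ to a morphism of toric systems. For $f=\mathrm{id}$ this shows that any two toric systems are dominated by a third.

\section{Period sheaves}

For a perfectoid $\mathbb C_p$-algebra $R$ we have Fontaine's rings $A_{\inf}(R^\circ)$, $A_\crys(R^\circ)$, $B_\crys(R)=A_\crys(R^\circ)[t^{-1}]$ and $B_\dR(R)$, and Fontaine's map $\vartheta$. We recall the foundations that we need.

The log affinoid perfectoid objects form a basis of $X_\pket$ \cite[Prop.~5.3.12]{DLLZa}. On such an object $W$, with ring $R$, the tilted structure sheaf is acyclic with sections $R^\flat$ \cite[Thm.~5.4.3]{DLLZa}. The sheaves $\Bd/\Fil^r$ and $\Bc$ have sections $B_\dR(R)/\Fil^r$ and $B_\crys(R)$. For the first see \cite[\S2.2]{DLLZb}. For the second see \cite[\S2]{TT}, whose argument needs only the almost acyclicity given by \cite[Thm.~5.4.3]{DLLZa}.

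If $Z\subset X$ is a strict closed immersion, then $W_Z=W\times_XZ$ is log affinoid perfectoid and its ring is a quotient of $R$ \cite[Lemma 5.3.7]{DLLZa}. The map of tilts is then onto as well \cite[\S3.6]{KL}. Finally, if $\mathbb C$ is a complete algebraically closed extension of $\mathbb C_p$, then $A_\crys(\cO_{\mathbb C})$ embeds in $B_\dR(\mathbb C)$ and $\Fil^0B_\crys(\mathbb C)^{\varphi=1}=\Q_p$; see \cite{Fontaine,FF}.

Call a log affinoid perfectoid object over $\Kb$ \emph{split} if each of its surjective finite \'etale covers has a section. Every quasi-compact object is covered by a split one. Indeed, start from a log affinoid perfectoid cover, pass to the limit of the finite products of its finite \'etale covers, and repeat countably often; compare \cite[Thm.~4.9]{Scholze}.

The next lemma is the relative fundamental exact sequence, which is well known (cf.\ \cite[\S6.2]{Brinon}). We prove the form that we use.

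\begin{lemma}\label{lem:fund}
Let $W$ be split, let $Z\subset X$ be a strict closed immersion, possibly $Z=X$, and let $R$ be the ring of $W_Z$.
\begin{enumerate}
\item $\rH^q(W_Z,\Z/p)=0$ for $q>0$.
\item $B_\crys(R)$ embeds in $\prod_yB_\crys(\mathbb C_y)$, where $y$ runs over the geometric points of rank one. In particular it embeds in $B_\dR(R)$.
\item The map $1-\varphi/p^r$ is onto on $B_\crys(R)$, and the following sequence is exact:
\[
0\to\widehat\Q_p(r)(W_Z)\to B_\crys(R)^{\varphi=p^r}\to B_\dR(R)/\Fil^r\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $x\mapsto x^p-x$ is onto on the tilted ring of $W$, hence on its quotient $R^\flat$. Apply the Artin--Schreier sequence.

(2) Put $\varpi=[p^\flat]$. The ring $A_\crys(R^\circ)/p$ is free over $R^{\flat\circ}/(p^\flat)^p$ on the elements $\varpi^{pm}/(pm)!$. Since $R^{\flat\circ}$ is the unit ball of the spectral norm, the map $A_\crys(R^\circ)\to\prod_yA_\crys(\cO_{\mathbb C_y})$ is injective modulo $p$. Its source is $p$-adically separated and its target has no $p$-torsion, so it is injective. Now invert $t$.

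(3) Dividing by $t^r$, we may assume $r=0$. For the first claim we must show that $1-\varphi/p^n$ is onto on $A_\crys[p^{-1}]$ for $n\ge1$. An element of $A_\crys$ is a series $\sum_ma_m\varpi^m/m!$ with $a_m\to0$ in $A_{\inf}$. The terms with $m\le n$ lie in $A_{\inf}[p^{-1}]$, where
\[
1-\varphi/p^n=-p^{-n}\varphi\circ(1-p^n\varphi^{-1})
\]
is bijective. On the terms with $m>n$ the series $\sum_i(\varphi/p^n)^i$ converges, because $(pm)!/m!$ has valuation $m$.

For exactness on the right it suffices to reach each graded piece $t^{-n}R$ with $n\ge1$. Let $f\in R$. Lift $f$ to $W$, where units have $p$-th roots. We find that $g=\exp(p^Nf)$, for $N$ large, has a system of roots $g^\flat\in R^\flat$. Then $h_f=p^{-N}\log[g^\flat]$ satisfies $\varphi(h_f)=ph_f$ and $\vartheta(h_f)=f$. So $t^{-n}h_fh_1^{n-1}$ is fixed by $\varphi$ and has leading term $t^{-n}f$.

Finally let $x\in\Fil^0B_\crys(R)^{\varphi=1}$. Its value at each $y$ lies in $\Q_p$. So $\vartheta(x)\in R$ takes its values in $\Q_p$ and defines a continuous function $f\in\widehat\Q_p(W_Z)$. By (2), $x=f$.
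\end{proof}

On $X_\pket$ put
\[
\cV=\hL(r)[p^{-1}],\qquad\cB=\hL\otimes\Bc,\qquad\cG=\hL\otimes\Bd/\Fil^r .
\]
We embed $\cV$ in $\cB$ by means of the map $\Z_p(1)\to\Bc$, $\epsilon\mapsto\log[\epsilon]$. Let
\[
\cK=\bigl[\Fil^r\cB\xrightarrow{1-\varphi/p^r}\cB\bigr],\qquad
\widetilde\cK=\bigl[\cB\xrightarrow{(1-\varphi/p^r,\ \mathrm{can})}\cB\oplus\cG\bigr].
\]
The \'etale syntomic complexes of \cite[\S9]{ABSV} are $\Syn(\cL,r)=\RG(X_\pket,\widetilde\cK)$ and $\Syn^c(\cL,r)=\RG(X_\pket,\widetilde\cK^c)$.

\begin{cor}\label{cor:et}
The maps $\cV\to\cK\to\widetilde\cK$ are quasi-isomorphisms on the sections over every $W_Z$ as above. If $W_\bullet$ is a hypercover of $X$ by split objects, then $\cV(W_{\bullet,Z})$ computes $\rH^*(Z_\ket,\cL(r))[p^{-1}]$. Moreover
\[
\rH^i(\Syn(\cL,r))\cong\rH^i_\et(U,\cL(r))[p^{-1}],\qquad
\rH^i(\Syn^c(\cL,r))\cong\rH^i_{\et,c}(U,\cL(r))[p^{-1}].
\]
\end{cor}

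\begin{proof}
The local system is trivial on a split $W$, so the first claim is Lemma \ref{lem:fund}(3). By Lemma \ref{lem:fund}(1) the sheaves $\cL/p^n$ are acyclic on $W_Z$, and their transition maps are onto on sections. So the direct image of $\hL|_Z$ is the derived limit of the derived direct images of the $(\cL/p^n)|_Z$, and it is acyclic on split objects \cite[Lemma 3.18]{Scholze}. Inverting $p$ commutes with cohomology by quasi-compactness. This gives the second claim, and the third follows on taking for $Z$ the strata.
\end{proof}

\section{Crystalline associated sheaves}

Let $\fX_\alpha$ be formally log-smooth lifts, with Frobenius, of the members $\cX_\alpha$ of an open cover of $\cX$, as in \cite[\S4.1]{ABSV}. The sheaf $\cO_\alpha\Ac$ is the $p$-adic log divided power envelope of $\cO_{\fX_\alpha}\otimes_{\cO_{K_0}}\mathbb A_{\inf}\to\widehat\cO{}^+_X$, and $\cO_\alpha\Bc=\cO_\alpha\Ac[t^{-1}]$. Locally this envelope is a completed divided power polynomial algebra over $\Ac$ with its usual derivations; see \cite[Prop.~6.5]{Kato} and \cite[Lemma 3.25]{AI}. Hence the horizontal sections of $\cO_\alpha\Bc$ are $\Bc$. We write $\cO\Bd$ for the logarithmic de Rham period sheaf of \cite[\S2.2]{DLLZb}. It contains $\Bd$ with the induced filtration.

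\begin{definition}[{\cite[\S8]{ABSV}}]
Let $\cL$ have unipotent geometric monodromy along $D$. It is \emph{crystalline associated} to $\bE$ if we are given horizontal isomorphisms
\[
\xi_\dR\colon\hL\otimes\cO\Bd\cong\cE\otimes\cO\Bd,\qquad
\xi_\alpha\colon\hL\otimes\cO_\alpha\Bc\cong\fE_\alpha\otimes\cO_\alpha\Bc ,
\]
where $\fE_\alpha$ is the value of $\fE$ on the envelope of $\cX_\alpha$ in $\fX_\alpha$. The first respects filtrations, the second respects Frobenius, and the second induces the first through $\cO_\alpha\Bc\to\cO\Bd$.
\end{definition}

We assume this from now on, and take all affine opens $\cY$ inside some $\cX_\alpha$.

Let $Q$ be a toric embedding of $\cY$ and let $W\in Y_\pket$. A \emph{root system} on $W$ is an extension of $Q\to\cM(W)$ to the monoid $Q^{1/p^\infty}$. Root systems exist after a cover, obtained by extracting roots of the $x_j$. A root system gives Teichm\"uller elements $[x^\flat]$ for $x\in Q$, and hence a ring homomorphism
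\begin{equation}\label{eq:teich}
A\longrightarrow\Ac(W),\qquad x\longmapsto[x^\flat],
\end{equation}
which commutes with Frobenius. By construction, $\cO\Bd^+(W)$ contains the units $[x_j^\flat]/x_j\in1+\Fil^1$. Their logarithms satisfy
\[
\ell_j:=\log([x_j^\flat]/x_j)\in\Fil^1,\qquad\nabla\ell_j=-\dlog x_j .
\]

\begin{proposition}\label{prop:ev}
There is a unique map $\ev\colon E\to\cB(W)$ such that
\begin{equation}\label{eq:ev}
\xi_\dR(\ev(e))=\sum_{\um}\gamma(\nabla^{\um}e)\otimes\frac{\ell^{\um}}{\um!}.
\end{equation}
It is semilinear over \eqref{eq:teich}, commutes with Frobenius and preserves filtrations. It is functorial in $(\cX,\cY,Q,W)$, for compatible root systems and pulled-back coefficients.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:fund}(2). For existence, choose $\alpha$ with $\cY\subset\cX_\alpha$ and lift the $x_j$ to sections $\tilde x_j$ of the log-structure of $\fX_\alpha$. Let $\widetilde A$ be the log divided power envelope of $\cY$ in $\fX_\alpha\times\mathrm{Spf}\,\cO_{K_0}\{Q\}$, with the product Frobenius. It is the completed divided power polynomial algebra on the $x_j/\tilde x_j-1$ over the envelope of $\cY$ in $\fX_\alpha$. The substitution $x_j/\tilde x_j\mapsto[x_j^\flat]/\tilde x_j$ maps $\widetilde A$ to $\cO_\alpha\Ac(W)$. It commutes with Frobenius and with the derivations along the factor $\fX_\alpha$. Since $\fE$ is a crystal, we obtain a Frobenius equivariant map
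\[
E\longrightarrow(\fE_\alpha\otimes\widetilde A)[p^{-1}]\longrightarrow(\fE_\alpha\otimes\cO_\alpha\Bc)(W).
\]
Sections pulled back from the second factor are horizontal along the first. So $\xi_\alpha^{-1}$ takes the image into $\cB(W)$, and this defines $\ev$. It is semilinear and commutes with Frobenius.

Now specialise from $\fX_\alpha$ to $Y$ and put $v_j=x_j/\tilde x_j$. The element $e$ becomes a power series in the $v_j-1$ with coefficients in $\cE(Y)$. Its derivative $(v\,\partial/\partial v)^{\um}$ at $v=1$ is $\gamma(\nabla^{\um}e)$. Taylor's formula in the variables $\log v_j$ gives \eqref{eq:ev}.

By \eqref{eq:fil}, every term of \eqref{eq:ev} lies in $\Fil^r$ if $e$ does. Finally, the right side of \eqref{eq:ev} is $\gamma(\exp(\sum_j\ell_j\nabla_j)e)$. The exponent is the contraction of $\nabla$ with the homomorphism $x\mapsto\log([x^\flat]/x)$ on $Q^{\rm gp}$, so the formula is functorial.
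\end{proof}

\begin{remark}
Mapping crystalline cohomology to $A_\crys$ and applying the fundamental exact sequence is the method of Fontaine--Messing \cite{FM} and Faltings \cite{Faltings}. Site-theoretic forms of the first step appear in \cite{Beilinson,Yao}. The closest precedent for Proposition \ref{prop:ev} is the evaluation of $F$-isocrystals on $A_\crys$ of affinoid perfectoids by Guo--Reinecke \cite{GR} and Guo--Yang \cite{GY}. The projection of a \v Cech--de Rham complex onto its row of functions, used next, comes from the comparison with \v Cech--Alexander complexes; see \cite{BdJ}. What we add is a model in which this map respects Frobenius, filtrations and the boundary at the same time, on cochains. Comparison theorems with coefficients in other settings are proved in \cite{Hauck1,Hauck2,DDY} by prismatic and stack-theoretic methods, which we do not need.
\end{remark}

\section{Comparison with \'etale cohomology}\label{sec:comp}

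Fix a toric system. Choose a cover $W_0\to\coprod X_\beta$ with a root system for $P$, and a hypercover $W_\bullet$ of $X$ beginning with $W_0$. The $n+1$ vertex maps $W_n\to W_0$ give a map $W_n\to X^{[n]}$ and a root system for $P_n$. By Proposition \ref{prop:ev} the maps $E_n\to\cB(W_n)$ are cosimplicial. The forms of positive degree are a subcomplex of $C(\bE)$. Sending them to zero, we get a map of complexes
\begin{equation}\label{eq:evC}
\ev\colon C(\bE)\longrightarrow\cB(W_\bullet),
\end{equation}
which commutes with Frobenius and preserves filtrations.

\begin{theorem}\label{thm:comp}
For all $i$ and $r$, the map \eqref{eq:evC} induces morphisms
\begin{align*}
\rho^i(r)&\colon\rH^i(\Syn(\bE,r))\longrightarrow\rH^i(\Syn(\cL,r))\cong\rH^i_\et(U,\cL(r))[p^{-1}],\\
\rho_c^i(r)&\colon\rH^i(\Syn^c(\bE,r))\longrightarrow\rH^i(\Syn^c(\cL,r))\cong\rH^i_{\et,c}(U,\cL(r))[p^{-1}].
\end{align*}
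They are independent of the choices and commute with pull-back maps.
\end{theorem}

\begin{proof}
The isomorphisms are those of Corollary \ref{cor:et}. Using \eqref{eq:S}, define $\rho$ as the composite
\[
\Syn(\bE,r)\xrightarrow{\ \tau\ }\Syn_\crys(\bE,r)\xleftarrow{\ \sim\ }\bS(\bE,r)\xrightarrow{\ \ev\ }\cK(W_\bullet)\longrightarrow\RG(X_\pket,\cK).
\]
For the case with support, let $z\in P$ be the product of the $x_\lambda$ over the components $\lambda$ of $\cD$. The image of $C(\bE(-D))\to C(\bE)$ consists of multiples of $z$, and $\ev$ takes these to multiples of $[z^\flat]$. Perfectoid rings are reduced, so $[z^\flat]=0$ on each $D_j$. Therefore $\ev$ defines a map of complexes $\bS(\bE(-D),r)\to\cK^c(W_\bullet)$, and this gives $\rho_c$.

The construction is functorial in the toric system and in the hypercover with its root system. Two choices $W_\bullet$ and $W'_\bullet$ both map to the \v Cech nerve of $W_0\amalg W'_0$, compatibly with root systems, so they give the same morphisms. The remaining claims follow from the last paragraph of \S\ref{sec:cech}.
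\end{proof}

\begin{remark}
These are the morphisms of \cite[\S9--10]{ABSV}, although we do not use this. There one maps $C$ to the de Rham complex of $\fE\otimes\cO\Bc$ and inverts the inclusion of $\cB$ in that complex. Form $\cO\Bc$ using the embedding $P_n$. Over $W_n$ it retracts onto $\Bc$ by $x\mapsto[x^\flat]$, compatibly with Frobenius, filtrations and the simplicial maps. Extended by zero to forms of positive degree, this retraction is a left inverse of the inclusion, and its composite with the first map is $\ev$. The same holds on each stratum.
\end{remark}

\section{Hochschild--Serre}\label{sec:HS}

Assume that $X$ is proper, and put $V^i=\rH^i_\et(U_{\Kb},\cL(r))[p^{-1}]$. The statement below involves the de Rham comparison isomorphism, which we recall from \cite[Cor.~2.4.2, Thm.~3.2.7(3), Lemma 3.6.1]{DLLZb}.
\begin{itemize}
\item[(a)] The map $V^i\otimes B_\dR\to\rH^i(X_{\Kb,\pket},\hL\otimes\Bd)$ is an isomorphism.
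\item[(b)] In the diagram
\[
\cE\otimes\Omega_X^{\log,\bullet}\longrightarrow\cE\otimes\cO\Bd\otimes\Omega_X^{\log,\bullet}\longleftarrow\hL\otimes\Bd
\]
the second arrow is a filtered quasi-isomorphism. With (a), the diagram induces an isomorphism $\rH^i(\dR(\bE))\cong D_\dR(V^i)$, which takes $\Fil^r$ to $\Fil^0$.
\end{itemize}
Both statements hold with support, that is, for $\rH^i_{\et,c}$, $\cE(-D)$, $\cO\Bd^c$ and $\Bd^c$ \cite[Cor.~2.5.13, Thm.~3.1.10, \S\S3.3--3.5]{LLZ}.

Let $F^1\rH^i(\Syn(\bE,r))$ be the kernel of the projection to $\rH^i(C_\an)$. Let $F^1\rH^i_\et$ be the kernel of $\rH^i_\et(U,\cL(r))[p^{-1}]\to V^i$. We have maps
\begin{align*}
\jmath&\colon\rH^{i-1}(\dR(\bE))/\Fil^r\longrightarrow F^1\rH^i(\Syn(\bE,r)),\qquad y\longmapsto(0,(0,y)),\\
\mathrm{HS}&\colon F^1\rH^i_\et\longrightarrow\rH^1(G_K,V^{i-1}),\\
\exp&\colon D_\dR(V^{i-1})/\Fil^0\longrightarrow\rH^1(G_K,V^{i-1}).
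\end{align*}
The second is the edge map of the Hochschild--Serre spectral sequence. If a cocycle on $X$ becomes $dw$ on $X_{\Kb}$, its image is the class of $\sigma\mapsto[w-\sigma w]$. The third is the Bloch--Kato exponential \cite{BK}. It sends $y$ to the class of $\sigma\mapsto\sigma b-b$, where $b\in V^{i-1}\otimes B_\crys^{\varphi=1}$ is congruent to $y$ modulo $V^{i-1}\otimes B_\dR^+$. Signs are those of \S\ref{sub:not}.

\begin{theorem}\label{thm:HS}
The map $\rho^i(r)$ sends $F^1\rH^i(\Syn(\bE,r))$ to $F^1\rH^i_\et$. Under the identification {\rm(b)} we have
\[
\mathrm{HS}\circ\rho^i(r)\circ\jmath=\exp .
\]
The same holds with support, for $\rho_c^i(r)$.
\end{theorem}

\begin{lemma}\label{lem:dR}
The map $\rH^*(\dR/\Fil^r)\cong\rH^*(C/\Fil^r)\to\rH^*(X_\pket,\cG)$ induced by $\ev$ is the one induced by the diagram in {\rm(b)}. The same holds with support.
\end{lemma}

\begin{proof}
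We join $x_j$ to $[x_j^\flat]$ by the path $x_j\exp(s\ell_j)$, where $s$ is a variable. The rules
\[
e\longmapsto\sum_{\um}\gamma(\nabla^{\um}e)\otimes\frac{(s\ell)^{\um}}{\um!},\qquad
\dlog x_j\longmapsto\dlog x_j+d(s\ell_j)=(1-s)\dlog x_j+\ell_j\,ds
\]
commute with differentials by the chain rule. They are functorial in the toric embedding, like \eqref{eq:ev}. They preserve filtrations if $s$ and $ds$ are given filtration degree zero, and modulo $\Fil^r$ the sum is finite. So they define a map of complexes
\[
C/\Fil^r\longrightarrow\bigl((\cE\otimes\cO\Bd\otimes\Omega_X^{\log,\bullet})/\Fil^r\bigr)(W_\bullet)\otimes_\Q\Omega^\bullet_{\Q[s]} .
\]
At $s=0$ this is $\gamma$ followed by the first arrow of (b). At $s=1$ it is $\ev$ followed by the second arrow. Integration over $0\le s\le1$ is a homotopy between the two.

The rules take multiples of $z$ to multiples of the equation of $D$, and these vanish on the strata. So the homotopy also applies with support.
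\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HS}]
By (a), the map $V^i\to\rH^i(X_{\Kb,\pket},\cB)$ is injective for every $i$. Let $x\in F^1\rH^i(\Syn(\bE,r))$. The image of $\rho(x)$ in $\rH^i(X_\pket,\cB)$ is $\ev$ of the image of $x$ in $\rH^i(C)$, which is zero. So $\rho(x)$ vanishes in $V^i$. This is the first claim.

By Lemma \ref{lem:fund}(3) we have an exact sequence of sheaves
\[
0\longrightarrow\cV\longrightarrow\cB^{\varphi=p^r}\longrightarrow\cG\longrightarrow0 .
\]
Choose a short exact sequence of injective resolutions, and call their sections cochains. Let $y\in\rH^{i-1}(\dR(\bE))$, and let $\eta$ be a cocycle on $X$ representing its image in $\rH^{i-1}(X_\pket,\cG)$ under (b). The map $\ev$ also sends $[C\to C\oplus C/\Fil^r]$ to $\widetilde\cK(W_\bullet)$. So by Lemma \ref{lem:dR}, $\rho(\jmath(y))$ is the class of $(0,(0,\eta))$. Lift $\eta$ to a cochain $m$ of $\cB^{\varphi=p^r}$ on $X$. Since $d(m,0)=(dm,(0,-\eta))$, the class $\rho(\jmath(y))$ is represented by the cocycle $dm$ of $\cV$.

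Take $b$ as in the definition of $\exp(y)$. It defines a class in $\rH^{i-1}(X_{\Kb,\pket},\cB^{\varphi=p^r})$ lifting that of $\eta$. Represent it by a cocycle $\tilde b$ which maps to $\eta$. Then $w=m-\tilde b$ is a cochain of $\cV$ on $X_{\Kb}$, and
\[
dw=dm,\qquad w-\sigma w=\sigma\tilde b-\tilde b .
\]
So the elements $[w-\sigma w]$ and $\sigma b-b$ of $V^{i-1}$ have the same image in $\rH^{i-1}(X_{\Kb,\pket},\cB)$. By injectivity they are equal, which is the second claim.

For the case with support, use the complexes $\cV^c$, $\cB^c$, $(\cB^{\varphi=p^r})^c$ and $\cG^c$. The sequence stays exact, because Lemma \ref{lem:fund} applies to every stratum. The argument is otherwise unchanged.
\end{proof}

\section{Gysin morphisms for divisors}

Let $\cF\subset\cX$ be a divisor with smooth generic fibre $F$, such that $(\cX,\cD\cup\cF)$ is again a strict semistable pair. Write $\cX'$ and $X'$ for the corresponding log spaces. We give $F$ the log-structure pulled back from $X$, and write $F^\partial$ for $F$ with the one pulled back from $X'$. As in \cite[\S13]{ABSV}, the lifts $\fX_\alpha$ are adapted to $\cF$, and the associated coefficients are pulled back to $\cX'$ and $\cF$. We recall the two Gysin maps.

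An embedding system for $\cX'$ contains a divisor lifting $\cF$, which is an embedding system for $\cF$. Forgetting the log-structure along this divisor gives an embedding system for $\cX$. The residue sequence on the tubes then gives a quasi-isomorphism
\[
\res\colon\mathrm{Cone}\bigl(\Syn(\bE,r)\to\Syn(\bE|_{\cX'},r)\bigr)\longrightarrow\Syn(\bE|_\cF,r-1)[-1].
\]
It is normalised by $\res(\dlog T\wedge\omega)=\omega|_\cF$, for $T$ a local equation.

On the \'etale side, consider the derived direct images of $\cL/p^n$ along $X'\to X$ and along $F^\partial\to F$. At a point of $F$, both have as stalk the cohomology of the inertia group $\widehat\Z(1)$ with trivial action \cite[\S\S4.4--4.6]{DLLZa}. This gives isomorphisms
\begin{multline}\label{eq:purity}
\mathrm{Cone}\bigl(\RG(X,\cV)\to\RG(X',\cV)\bigr)\xrightarrow{\ \sim\ }\mathrm{Cone}\bigl(\RG(F,\cV)\to\RG(F^\partial,\cV)\bigr)\\
\xrightarrow{\ \sim\ }\RG(F,\cV(-1))[-1],
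\end{multline}
whose composite is the \'etale residue. It sends the Kummer class of a local equation to $1$. By the projection formula, the inverse of the second arrow is $b\mapsto\kappa\cup b$, where $\kappa$ is the class of residue $1$ in $\rH^1$ of the second cone with coefficients $\Z_p(1)$.

In both theories the Gysin map is the inverse of the residue, followed by the boundary map of the cone.

\begin{theorem}\label{thm:Gys}
On $\rH^i(\Syn(\bE|_\cF,r-1))$ we have
\[
\rho^{i+2}(r)\circ\mathrm{Gys}_{\rm syn}=\mathrm{Gys}_\et\circ\rho^i_F(r-1).
\]
\end{theorem}

For constant coefficients it is customary to reduce such a statement to a first Chern class; see for instance \cite{Beilinson,Bhatt}. We do this on cochains. After restriction to $F^\partial$, each residue is inverted by cup product with an explicit $1$-cochain, and $\ev$ takes one cochain to the other.

\begin{proof}
\emph{Step 1: restriction to $F^\partial$.}
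Choose a toric system $P$ for $\cX$ such that $\cF$ has an equation $T_\beta$ on each $\cX_\beta$. It restricts to an embedding system for $\cF$, with envelopes $A_n^F$ and complex $C_F$. For $\cX'$ use $P'=P\oplus\N$, with the new generator $T$ mapping to $T_\beta$, and call the complex $C'$. Let $T_0,\dots,T_n$ be the copies of $T$ in $P'_n$, and put $w_i=T_i/T_0$. Then
\[
P'_n=Q_n\oplus T_0^\N,\qquad Q_n=P_n\oplus w_1^\Z\oplus\dots\oplus w_n^\Z .
\]
The divisor $T_0=0$ is a second embedding system for $\cF$. It consists of the toric embeddings $Q_n$, in which $w_i$ maps to the unit $u_i=T_{\beta_i}/T_{\beta_0}$. Denote its rings, modules and complex by $A_n^+$, $E_n^+$ and $C^+$.

Lift $u_i$ to a unit $\tilde u_i\in A_n^F$. Then $A_n^+$ is the completed divided power polynomial algebra over $A_n^F$ on the $w_i/\tilde u_i-1$. In particular $C_F\to C^+$ is injective. It is a quasi-isomorphism by \S\ref{sec:syn}, and it is one on each $\Fil^r$ by Lemma \ref{lem:fil}.

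Let $C^\partial$ be the total complex of $E_n^+\otimes\bigwedge^q(P'_n)^{\rm gp}$, filtered by $\Fil^{r-q}E_n^+$. We have an exact sequence
\[
0\longrightarrow C^+\longrightarrow C^\partial\xrightarrow{\ \res\ }C^+[-1]\longrightarrow0,
\]
in which $\res$ maps $\Fil^r$ onto $\Fil^{r-1}$ and $\res\circ\,\Phi=p\,\Phi\circ\res$. Since $\fE$ comes from $\cX$, its connection has no pole along $T_0=0$. So setting $T_0=0$ defines a filtered, Frobenius equivariant map $C'\to C^\partial$. The residue on $C'$ factors through it, and it takes the image of $C$ into $C_F$.

Write $\bS$, $\bS'$, $\bS_F$, $\bS^+$, $\bS^\partial$ for the complexes \eqref{eq:S} built from $C$, $C'$, $C_F$, $C^+$, $C^\partial$. The residue now factors as
\begin{equation}\label{eq:factor}
\mathrm{Cone}\bigl(\bS(r)\to\bS'(r)\bigr)\longrightarrow\bS^\partial(r)/\bS_F(r)\xrightarrow{\ \res\ }\bS^+(r-1)[-1].
\end{equation}
The second arrow is a quasi-isomorphism, because its kernel $\bS^+(r)/\bS_F(r)$ is acyclic.

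\smallskip
\emph{Step 2: the inverse of the syntomic residue.}
In simplicial degree one write $w,u,\tilde u$ for $w_1,u_1,\tilde u_1$. In the complex $C^\partial$ with constant coefficients, consider the $1$-cochain
\[
\Theta=\dlog T+\log(w/\tilde u)\ \in\ \Fil^1C^\partial .
\]
Its first term has simplicial degree zero and its second has simplicial degree one. Since $\delta(\dlog T)=\dlog w$, and the multiplicative coboundary of $w$ is $1$, we find
\[
d\Theta=-\dlog\tilde u-\log(\delta\tilde u)\in\Fil^1C_F,\qquad
\Bigl(1-\frac\varphi p\Bigr)\Theta=\frac1p\log\frac{\varphi(\tilde u)}{\tilde u^p}\in C_F .
\]
So modulo $C_F$ the cochain $\Theta$ is closed and fixed by $\varphi/p$. The Alexander--Whitney product therefore gives a map of complexes
\[
\Theta\cup{}\colon\bS_F(r-1)[-1]\longrightarrow\bS^\partial(r)/\bS_F(r),\qquad(a,b)\longmapsto(\Theta\cup a,-\Theta\cup b).
\]
Its composite with $\res$ is the natural quasi-isomorphism from $\bS_F$ to $\bS^+$. Thus it inverts the second arrow of \eqref{eq:factor} on cohomology.

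\smallskip
\emph{Step 3: evaluation on $F^\partial$.}
Take the hypercover $W_\bullet$ of \S\ref{sec:comp} to consist of split objects. Refine $W_\bullet\times_XX'$ to a hypercover $W'_\bullet$ of $X'$ by split objects, so that the refinement is a cover in each degree and $W'_0$ carries roots $T^\flat$ of the $T_\beta$. Put
\[
W_\bullet^F=W_\bullet\times_XF,\qquad W_\bullet^\partial=W'_\bullet\times_{X'}F^\partial .
\]
The maps $W_n^\partial\to W_n^F$ are onto. So they induce injections on the sections of $\cV$ and, by Lemma \ref{lem:fund}(2), on those of $\cB$. By Corollary \ref{cor:et}, the second cone in \eqref{eq:purity} is computed by either side of the quasi-isomorphism
\[
\cV(W_\bullet^\partial)/\cV(W_\bullet^F)\longrightarrow\cK(W_\bullet^\partial)/\cK(W_\bullet^F).
\]

The ratios $w_i^\flat=T_i^\flat/T_0^\flat$, formed in the log-structure, are roots of the $u_i$. They map $W_n^\partial$ to the cover of $W_n^F$ that adjoins all $p$-power roots of the $u_i$. That cover has a root system for $Q_n$. Proposition \ref{prop:ev} for $\cF$ therefore gives a filtered, Frobenius equivariant map $E_n^+\to\cB(W_n^\partial)$.

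By semilinearity, this map and the evaluation maps for $\cX'$ and $\cF$ are all obtained from $E_n\to\cB(W_n)$ by extending scalars along $x\mapsto[x^\flat]$. Moreover $[T^\flat]=0$ on $W_n^\partial$. So these maps commute with the cosimplicial maps and with the restrictions of Step~1. Extending by zero to forms of positive degree, we get
\[
\ev\colon\bS^\partial(r)/\bS_F(r)\longrightarrow\cK(W_\bullet^\partial)/\cK(W_\bullet^F).
\]
Under $\ev$, the first arrow of \eqref{eq:factor} corresponds to the first arrow of \eqref{eq:purity}.

\smallskip
\emph{Step 4: the value of $\Theta$.}
Since $W_1$ is split, the unit $u$ has roots $u^\flat$ on $W_1$. Put $\kappa=w^\flat/u^\flat\in\Z_p(1)(W_1^\partial)$. Then
\begin{equation}\label{eq:key}
\ev(\Theta)=\log\frac{[w^\flat]}{\ev(\tilde u)}=\log[\kappa]+\log\frac{[u^\flat]}{\ev(\tilde u)}\equiv\log[\kappa]\pmod{\Fil^1\Bc(W_1^F)} .
\end{equation}
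The coboundary $\delta\kappa=(\delta u^\flat)^{-1}$ comes from $W_2^F$, so $\kappa$ defines a class in the second cone of \eqref{eq:purity} for $\Z_p(1)$.

We check that this class has residue $1$, which is a local question on $F$. Locally $T_\beta=v_\beta T_*$ for a single equation $T_*$ and units $v_\beta$. After refining, the $v_\beta$ have roots $v^\flat$ on $W_0$. Then
\[
\kappa=\delta(T^\flat/v^\flat)\cdot\bigl(\delta(v^\flat)/u^\flat\bigr).
\]
The first factor is the Kummer cocycle of $T_*$, and the second comes from $W_1^F$. So the residue is $1$.

\smallskip
\emph{Step 5: conclusion.}
Let $a\in\rH^i(\Syn(\bE|_\cF,r-1))$, and let $c$ be the class in the syntomic cone with $\res(c)=a$. The map $\tau$ and the inclusions \eqref{eq:S} commute with residues. We may thus regard $a$ as a class of $\bS_F(r-1)$, and $c$ as a class of the cone in \eqref{eq:factor}. By Step~2, the image of $c$ in $\bS^\partial(r)/\bS_F(r)$ is $\Theta\cup a$.

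The map $\ev$ is semilinear and cosimplicial, so it respects Alexander--Whitney products. By Step~3 and \eqref{eq:key}, the image of $\ev(c)$ in the second cone of \eqref{eq:purity} is
\[
\ev(\Theta)\cup\ev(a)=\kappa\cup\rho_F(a).
\]
So $\ev(c)$ has \'etale residue $\rho_F(a)$. Applying the boundary maps of the two cones gives $\rho(\mathrm{Gys}_{\rm syn}(a))=\mathrm{Gys}_\et(\rho_F(a))$.
\end{proof}

\end{document}
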